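\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1.0in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Image}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\srk}{\operatorname{srk}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\FT}{\mathcal{F}_{\psi}}
\newcommand{\G}{\mathrm{G}}

\title[The regularized Godement--Jacquet functional equation]{A short proof of the regularized Godement--Jacquet functional equation over finite fields}
\author{Claude}
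\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Zelingher recently proved a regularized Godement--Jacquet functional equation that holds for all irreducible representations of $\GL_n(\F_q)$ and all functions on $\Mat_n(\F_q)$. His proof rests on the Harman--Snowden--Zelingher formula for the unit of the singular ideal of the matrix monoid algebra. We give a short self-contained proof. Its main step is an induction on dimension, based on the fact that $AB$ is semi-idempotent exactly when $BA$ is, with the same stable rank. The proof shows that the regularization is unique in every characteristic not dividing $q$. We also recover the functional equation for the monoid algebra and the formula for its primitive central idempotents, without using Kov\'acs's structure theorem.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

Godement--Jacquet~\cite{GJ} studied the standard $L$-function of $\GL_n$ by comparing the zeta integral of a Schwartz function on $n \times n$ matrices with that of its Fourier transform. Over a finite field $\F$ with $q$ elements, their local integrals become sums $\sum_g f(g)\pi(g)$ over $\GL_n(\F)$, and the gamma factor becomes Kondo's Gauss sum $\G(\pi,\psi)$~\cite{Kondo}. Macdonald~\cite{Macdonald} proved the functional equation for the irreducible complex representations whose cuspidal support avoids the trivial character. For other representations it can fail, because the singular matrices no longer have measure zero. It remains true for functions that vanish on singular matrices, see~\cite[Proposition 2.5]{KMS}.

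Zelingher~\cite{Zelingher} found a correction that works for every representation and every function. The purpose of this work is to give a simpler proof of his result.

Let $\K$ be an algebraically closed field in which $q \ne 0$, and let $\FT$ be the Fourier transform on functions $\Mat_n(\F) \to \K$ (see Section~\ref{subsec:fourier}). An endomorphism $m$ of a finite-dimensional $\F$-linear space is \emph{semi-idempotent} if $m^{k+1} = m^k$ for some $k \ge 0$. The rank of this $m^k$ is the \emph{stable rank} $\srk m$. Put $\mu(j) = (-1)^j q^{\binom{j}{2}}$ and
\[
w(m) = \begin{cases} \mu(\srk m) & \text{if $m$ is semi-idempotent,}\\ 0 & \text{otherwise.}\end{cases}
\]
The main result of~\cite{Zelingher} consists of the following two statements.

\begin{theorem}\label{thm:regularization}
For $f \colon \Mat_n(\F) \to \K$ and $X \in \Mat_n(\F)$, put
\[
f^{\reg}(X) = \mu(n)^{-1} \sum_{m \in \Mat_n(\F)} w(m) f(Xm).
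\]
The function $f^{\reg}$ vanishes on singular matrices and satisfies $\FT f^{\reg}(g) = \FT f(g)$ for all $g \in \GL_n(\F)$. No other function has both of these properties.
\end{theorem}

\begin{theorem}\label{thm:functional-equation}
If $\pi$ is an irreducible representation of $\GL_n(\F)$ over $\K$ and $f \colon \Mat_n(\F) \to \K$ is arbitrary, then
\[
\sum_{g \in \GL_n(\F)} \FT f(g^{-1}) \pi(g) = \G(\pi,\psi) \sum_{g \in \GL_n(\F)} \Bigl( f(g) + \mu(n)^{-1} \sum_{m \text{ singular}} w(m) f(gm) \Bigr) \pi(g).
\]
\end{theorem}

In~\cite[Theorem 1.1]{Zelingher}, uniqueness is asserted under the extra hypothesis that $|\GL_n(\F)| \ne 0$ in $\K$. We do not need this hypothesis.

Let us compare our argument with that of~\cite{Zelingher}, the only earlier proof we know. Kov\'acs~\cite{Kovacs} showed that the ideal of the monoid algebra $\K[\Mat_n(\F)]$ spanned by singular matrices has a unit, and deduced a structure theorem for this algebra. Steinberg~\cite{SteinbergDet} found an easier proof of the structure theorem. Neither argument gives a formula for the unit. Harman--Snowden--Zelingher~\cite{HSZ} found such a formula, in fact for every rank ideal, and~\cite{Zelingher} obtains $f^{\reg}$ by transporting it through the Fourier transform. The difficulty therefore lies in~\cite{HSZ}. There, partial semi-idempotent maps are put in a normal form using~\cite[Section 5.6]{SteinbergBook}, their extensions are counted by rank and stable rank using Jordan blocks and companion matrices, and the unit is identified with the help of a result of Kuhn~\cite{Kuhn}. For uniqueness, \cite{Zelingher} also uses Maschke's theorem and the non-vanishing of $\G(\pi,\psi)$ from~\cite{KMS}.

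We use none of these results. We show that $w$ sums to zero over the extensions of any linear map defined on a proper subspace (Lemma~\ref{lem:cancellation}). This identity is not new: it is essentially the count of extensions from a hyperplane in~\cite[Section 3.3]{HSZ}. Our contribution is its proof, which needs no normal form and no enumeration of semi-idempotent matrices. The relation $w(AB) = w(BA)$ reduces the lemma, by induction on dimension, to $\mu(n) + q^{n-1}\mu(n-1) = 0$. The two theorems then follow from two changes of variables and a dimension count. The monoid algebra does not appear, and the non-vanishing of $\G(\pi,\psi)$ comes out as a consequence. The whole proof is in Section~\ref{sec:group}.

In Section~\ref{sec:monoid} we treat the two applications given in~\cite{Zelingher}. The first is a functional equation for the simple modules $L_n(\sigma)$ of $\K[\Mat_n(\F)]$ (Theorem~\ref{thm:monoid}). We deduce it from the group case as Zelingher does. The second is the following formula, whose notation is recalled in Section~\ref{sec:monoid}.

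\begin{theorem}\label{thm:idempotent}
Let $0 \le r \le n$, suppose that $|\GL_r(\F)| \neq 0$ in $\K$, and let $\sigma$ be an irreducible representation of $\GL_r(\F)$. The primitive central idempotent of $\K[\Mat_n(\F)]$ attached to $L_n(\sigma)$ is
\[
e_{L_n(\sigma)} = \frac{\dim \sigma}{q^{r(n-r)} |\GL_r(\F)|} \, \G(\sigma^{\vee},\psi)^{-1} \sum_{A \in \Mat_n(\F)} \bigl(\G_{\sigma^{\vee},\psi} \odot \delta_{0_{n-r}}\bigr)(A)\, [A].
\]
\end{theorem}

In~\cite[Theorem 1.3]{Zelingher} it is assumed that $|\GL_n(\F)| \ne 0$ in $\K$. The fraction above then equals $\dim L_n(\sigma) \cdot |\GL_{n-r}(\F)| / |\GL_n(\F)|$, which is the form given there. The original proof inverts Kov\'acs's isomorphism explicitly, using further results of~\cite{HSZ}. We use Fourier inversion instead, following Steinberg's observation~\cite[Theorem 4.3]{SteinbergDet} that $\K[\Mat_n(\F)]$ is a Frobenius algebra.

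\section{Godement--Jacquet functional equation}\label{sec:group}

\subsection{Fourier transform and Kondo Gauss sum}\label{subsec:fourier}

Choose a square root of $q$ in $\K$ and a non-trivial character $\psi \colon \F \to \K^{\times}$. For $f \colon \Mat_n(\F) \to \K$ set
\[
\FT f(X) = q^{-\frac{n^2}{2}} \sum_{Y \in \Mat_n(\F)} f(Y) \psi(\tr(XY)).
\]
By Fourier inversion, $\FT$ is bijective with inverse $\mathcal{F}_{\psi^{-1}}$. We write $\delta_A$ for the indicator function of a matrix $A$.

Let $\pi$ be an irreducible representation of $\GL_n(\F)$. The operator $q^{-n^2/2}\sum_g \psi(\tr g^{-1})\pi(g)$ commutes with $\pi$, so by Schur's lemma it is a scalar. This scalar is $\G(\pi,\psi)$. The substitution $g \mapsto gA$ gives
\begin{equation}\label{eq:kondo}
q^{-\frac{n^2}{2}} \sum_{g \in \GL_n(\F)} \psi(\tr(Ag^{-1})) \pi(g) = \G(\pi,\psi) \pi(A) \qquad \text{for } A \in \GL_n(\F).
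\end{equation}

\subsection{Sums over extensions}

Let $m$ be an endomorphism of a finite-dimensional $\F$-linear space $V$. We need three properties of $w$.
\begin{enumerate}
\item[(a)] If $m$ is invertible, then $w(m) = 0$ unless $m = \id_V$, and $w(\id_V) = \mu(\dim V)$.
\item[(b)] If $N \subset \ker m$ is a subspace, then $w(m) = w(m_{V/N})$, where $m_{V/N}$ is the induced endomorphism of $V/N$.
\item[(c)] If $W \supset \Image m$ is a subspace, then $w(m) = w(m|_W)$, where $m|_W \in \End(W)$.
\end{enumerate}
Property (a) is immediate. Properties (b) and (c) follow by factoring $m$ through $V/N$ or $W$, once we know that $w(AB) = w(BA)$ for all linear maps $A \colon V \to V'$ and $B \colon V' \to V$. This is a simple case of the classical comparison of $AB$ with $BA$ (cf.~\cite{Flanders}). Indeed, $(BA)^{k+1} = B(AB)^kA$, so if $AB$ is semi-idempotent then so is $BA$, and $\srk BA \le \srk AB$. Exchanging $A$ and $B$ gives the claim.

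\begin{lemma}\label{lem:cancellation}
Let $U$ be a proper subspace of $V$ and let $T \colon U \to V$ be a linear map. Then
\[
\sum_{\substack{m \in \End(V)\\ m|_U = T}} w(m) = 0.
\]
\end{lemma}

\begin{proof}
We use induction on $n = \dim V$, the case $n = 0$ being vacuous. After grouping the terms by their restriction to a hyperplane containing $U$, we may assume that $U$ is a hyperplane. For any fixed $v \notin U$, the extensions $m$ of $T$ are then parameterized by $m(v) \in V$.

Suppose that $N = \ker T$ is non-zero. Then $m \mapsto m_{V/N}$ is an $|N|$-to-one map from the extensions of $T$ onto the extensions of the induced map $U/N \to V/N$. The sum vanishes by (b) and induction.

Now suppose that $T$ is injective, so that $W = T(U)$ is a hyperplane. An extension $m$ is singular exactly when $m(v) \in W$, and in this case $w(m) = w(m|_W)$ by (c).

If $W \ne U$, then $\id_V$ does not extend $T$, so by (a) only singular extensions contribute. Taking $v \in W \setminus U$, we see that $m \mapsto m|_W$ is a bijection from these onto the endomorphisms of $W$ extending $T|_{U \cap W}$. The sum vanishes by induction.

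If $W = U$, then $T$ is an automorphism of $U$, and each of the $q^{n-1}$ singular extensions has $w(m) = w(T)$. By (a), all terms vanish unless $T = \id_U$. In that case the sum is $q^{n-1}\mu(n-1) + \mu(n) = 0$.
\end{proof}

\subsection{Regularized functional equation}

\begin{proof}[Proof of Theorem~\ref{thm:regularization}]
\emph{Support.} Let $X$ be singular. The product $mX$ depends only on the restriction of $m$ to the proper subspace $\Image X$. By Lemma~\ref{lem:cancellation}, $\sum_m w(m) h(mX) = 0$ for every function $h$. Apply this to ${}^tX$ and $h(Y) = f({}^tY)$. Since $w({}^tm) = w(m)$, we get $f^{\reg}(X) = 0$.

\emph{Fourier transform.} By (a), $f^{\reg} - f$ is a linear combination of functions $X \mapsto f(Xm)$ with $m$ singular. So we must show, for such $m$ and for $g \in \GL_n(\F)$, that
\[
\sum_{X \in \Mat_n(\F)} f(Xm) \psi(\tr(gX)) = 0.
\]
Choose a rank one projection $P$ with $Pm = 0$, and $t \in \F$ with $\psi(t) \neq 1$. The substitution $X \mapsto X + t g^{-1}P$ preserves $Xm$ and adds $t$ to $\tr(gX)$. The sum therefore equals $\psi(t)$ times itself, so it is zero.

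\emph{Uniqueness.} Consider the linear map $h \mapsto (\FT h)|_{\GL_n(\F)}$ from functions supported on $\GL_n(\F)$ to functions on $\GL_n(\F)$. Every function on $\GL_n(\F)$ is the restriction of some $\FT f$, and hence is the image of $f^{\reg}$. The map is thus a surjection between spaces of the same finite dimension, so it is injective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:functional-equation}]
Multiply \eqref{eq:kondo} by $f^{\reg}(A)$ and sum over $A \in \GL_n(\F)$. As $f^{\reg}$ vanishes on singular matrices, this gives
\[
\sum_{g \in \GL_n(\F)} \FT f^{\reg}(g^{-1}) \pi(g) = \G(\pi,\psi) \sum_{g \in \GL_n(\F)} f^{\reg}(g) \pi(g).
\]
On the left, replace $\FT f^{\reg}$ by $\FT f$ using Theorem~\ref{thm:regularization}. On the right, separate the term $m = I_n$ in the definition of $f^{\reg}$.
\end{proof}

\begin{remark}\label{rem:non-vanishing}
If $\FT f = \delta_{I_n}$, the left-hand side in Theorem~\ref{thm:functional-equation} is the identity operator. Hence $\G(\pi,\psi) \ne 0$.
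\end{remark}

\section{\texorpdfstring{Results for $\K[\Mat_n(\F)]$}{Results for the monoid algebra}}\label{sec:monoid}

Let $R = \K[\Mat_n(\F)]$ be the algebra with basis $[X]$, for $X \in \Mat_n(\F)$, and product $[X][Y] = [XY]$. Fix $0 \le r \le n$ and an irreducible representation $\sigma$ of $\GL_r(\F)$, with dual $\sigma^{\vee}$. In this section $V$ and $W$ always denote $r$-dimensional subspaces of $\F^n$.

\subsection{\texorpdfstring{The representations $L_n(\sigma)$}{The simple modules}}

Choose isomorphisms $\phi_V \colon V \to \F^r$. When $XV \subset W$, put $X_{W,V} = \phi_W \circ X|_V \circ \phi_V^{-1} \in \Mat_r(\F)$. The space $L_n(\sigma)$ is a direct sum of copies $\sigma_V$ of $\sigma$, one for each $V$. The $(W,V)$ \emph{block} of an operator on this space is its component $\sigma_V \to \sigma_W$. The element $[X]$ acts by the operator $L_n(\sigma)(X)$ whose $(W,V)$ block is $\sigma(X_{W,V})$ if $XV = W$, and zero otherwise.

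These are known to be exactly the simple $R$-modules~\cite{Kovacs, HSZ}. Our proofs need only their simplicity, which also follows from Lemma~\ref{lem:cancellation}. The elements $\eta_V$ below are taken from~\cite{HSZ}, up to a scalar.

\begin{proposition}\label{prop:simple}
The $R$-module $L_n(\sigma)$ is simple.
\end{proposition}

\begin{proof}
Let $\eta_V = \sum_{\Image S \subset V} w(S|_V)[S]$. The action of $[S]$ on $\sigma_W$ depends only on $S|_W$. When $S|_W$ is fixed, $S|_V$ runs over the endomorphisms of $V$ with a prescribed restriction to $V \cap W$, each occurring equally often. By Lemma~\ref{lem:cancellation}, $\eta_V$ kills $\sigma_W$ for $W \neq V$. On $\sigma_V$, only the terms with $S|_V = \id_V$ contribute, by (a), so $\eta_V$ acts there by $q^{r(n-r)}\mu(r) \ne 0$.

A non-zero submodule therefore contains a non-zero vector of some $\sigma_V$. The stabilizer of $V$ in $\GL_n(\F)$ acts irreducibly on $\sigma_V$, and $\GL_n(\F)$ permutes the summands transitively. So the submodule is all of $L_n(\sigma)$.
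\end{proof}

\subsection{The functional equation}

For $A \in \Mat_r(\F)$ let $\sigma^{\natural}(A) = \sum_{g \in \GL_r(\F)} (\delta_A)^{\reg}(g)\sigma(g)$. Theorem~\ref{thm:functional-equation} for $f = \delta_A$ reads
\begin{equation}\label{eq:natural}
q^{-\frac{r^2}{2}} \sum_{g \in \GL_r(\F)} \psi(\tr(Ag^{-1})) \sigma(g) = \G(\sigma,\psi) \sigma^{\natural}(A).
\end{equation}
For $X \in \Mat_n(\F)$, let $L_n(\sigma)^{\natural}(X)$ be the operator whose $(W,V)$ block is $\sigma^{\natural}(X_{W,V})$ if $\Image X \subset W$, and zero otherwise. We pair $L_n(\sigma)$ with $L_n(\sigma^{\vee})$ summand by summand, and denote the dual of an operator by $\ast$. The next theorem and its proof follow~\cite[Section 3.2]{Zelingher}.

\begin{theorem}\label{thm:monoid}
Every $f \colon \Mat_n(\F) \to \K$ satisfies
\[
\Bigl( \sum_{X \in \Mat_n(\F)} \FT f(X) L_n(\sigma^{\vee})(X) \Bigr)^{\ast} = q^{\frac{(n-r)^2}{2}} \G(\sigma,\psi) \sum_{X \in \Mat_n(\F)} f(X) L_n(\sigma)^{\natural}(X).
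\]
\end{theorem}

\begin{proof}
By linearity we may take $f = \delta_A$. The $(W,V)$ block of the left-hand side is
\[
q^{-\frac{n^2}{2}} \sum_{g \in \GL_r(\F)} \sigma(g) \sum_{\substack{XW = V\\ X_{V,W} = g^{-1}}} \psi(\tr(AX)).
\]
The inner sum runs over a coset of $\{X : XW = 0\}$. This space has $q^{n(n-r)}$ elements, and its orthogonal complement for the trace form consists of the matrices with image in $W$. So the block is zero unless $\Image A \subset W$. In that case $\tr(AX) = \tr(AX|_W) = \tr(A_{W,V}\, g^{-1})$, and by \eqref{eq:natural} the block equals
\[
q^{-\frac{n^2}{2} + n(n-r) + \frac{r^2}{2}} \G(\sigma,\psi) \sigma^{\natural}(A_{W,V}) = q^{\frac{(n-r)^2}{2}} \G(\sigma,\psi) \sigma^{\natural}(A_{W,V}). \qedhere
\]
\end{proof}

\subsection{Central idempotents}

The \emph{degenerate non-abelian Gauss sum} $\G_{\sigma,\psi}(A)$ is the trace of either side of \eqref{eq:natural}. It is invariant under conjugation of $A$. By \eqref{eq:kondo}, it equals $\G(\sigma,\psi) \tr \sigma(A)$ when $A$ is invertible. The parabolically induced function in Theorem~\ref{thm:idempotent} is
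\[
\bigl(\G_{\sigma^{\vee},\psi} \odot \delta_{0_{n-r}}\bigr)(A) = \sum_{V \supset \Image A} \G_{\sigma^{\vee},\psi}(A_{V,V}), \qquad A \in \Mat_n(\F).
\]

Write $\Pi \colon R \to \End_{\K}(L_n(\sigma))$ for the action map and $\chi = \tr \Pi$ for its character, which we also view as a function on $\Mat_n(\F)$. Taking traces in Theorem~\ref{thm:monoid}, applied to $\sigma^{\vee}$ and $f = \delta_A$, gives
\begin{equation}\label{eq:character}
\FT \chi(A) = q^{\frac{(n-r)^2}{2}} \bigl(\G_{\sigma^{\vee},\psi} \odot \delta_{0_{n-r}}\bigr)(A).
\end{equation}
Zelingher notes this identity in a remark after proving his idempotent formula. We take it as the starting point, and apply the standard construction of central idempotents in a symmetric algebra (cf.~\cite[Chapter 7]{GeckPfeiffer}).

\begin{proof}[Proof of Theorem~\ref{thm:idempotent}]
Define a linear form $\tau$ on $R$ and an element $z \in R$ by
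\[
\tau([X]) = q^{-\frac{n^2}{2}} \psi(-\tr X), \qquad z = \sum_{A \in \Mat_n(\F)} \FT\chi(A) [A].
\]
The bilinear form $\tau(ab)$ is symmetric. If $a = \sum_A h(A)[A]$, then $\tau(a[X]) = \mathcal{F}_{\psi^{-1}}h(X)$. By Fourier inversion, the form is non-degenerate and $\tau(zb) = \chi(b)$ for all $b \in R$. Hence
\[
\tau(azb) = \chi(ba) = \chi(ab) = \tau(zab) \qquad \text{for all } a, b \in R.
\]
It follows that $z$ is central and that $za = 0$ for every $a \in \ker \Pi$.

By Proposition~\ref{prop:simple} and Schur's lemma, $\Pi(z)$ is a scalar $c$. We compute $c$ from the trace of a $(V,V)$ block. A matrix $A$ contributes to this block only if $AV = V$, and then \eqref{eq:character} vanishes unless $\Image A = V$. For each $g \in \GL_r(\F)$ there are $q^{r(n-r)}$ matrices with $\Image A = V$ and $A_{V,V} = g$. Thus
\[
c \dim \sigma = q^{\frac{(n-r)^2}{2} + r(n-r)} \G(\sigma^{\vee},\psi) \sum_{g \in \GL_r(\F)} \tr \sigma^{\vee}(g) \tr \sigma(g).
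\]
The last sum is $|\GL_r(\F)|$ by orthogonality of characters. By our hypothesis and Remark~\ref{rem:non-vanishing}, $c \ne 0$. By \eqref{eq:character}, $e = c^{-1}z$ is the element displayed in the theorem.

We have shown that $e$ is central, that $\Pi(e) = \id$, and that $e$ annihilates $\ker \Pi$. In particular $e(1-e) = 0$, and $\Pi$ maps $Re$ isomorphically onto $\Pi(R)$. Since $L_n(\sigma)$ is simple and $\K$ is algebraically closed, $\Pi(R)$ is the full matrix algebra $\End_{\K}(L_n(\sigma))$. Therefore $e$ is the primitive central idempotent attached to $L_n(\sigma)$.
\end{proof}

\end{document}
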